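# One supermartingale for local computation of independent sets and matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levi, Rubinfeld and Yodpinyanee gave local computation algorithms for maximal independent set (MIS) and for $(1-\varepsilon)$-approximate maximum matching, with quasi-polynomial and polynomial dependence on the degree, respectively. We derive both theorems from one short lemma about a process in which vertices double or halve their weights. The lemma allows a wide class of rules for deciding which vertices must wait. A one-sentence rule gives the MIS theorem. The rule "wait if your own computation times out" gives Ghaffari's stronger $\mathrm{poly}(d)\log n$ probe bound, and with it the matching theorem. The proofs are self-contained.

## 1. Introduction

The input is a graph $G$ on $\{1,\dots,n\}$ with degrees at most $d$, where $2\le d\le n$. A *probe* returns the $i$-th neighbor of a vertex. A *local computation algorithm* (LCA) [RTVX11] answers a query such as "is $v$ in the MIS?" using probes and a random seed shared by all queries. It keeps no state between queries. For any prescribed constant $c$, all answers together must describe one valid solution with probability at least $1-n^{-c}$.

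Time counts operations on $O(\log n)$-bit words. Space counts bits and includes the seed. All resource bounds are worst case.

Levi, Rubinfeld and Yodpinyanee [LRY17] proved two main theorems.

**(A)** MIS has an LCA with time $2^{O(\log^3 d)}\log^3 n$ and space $2^{O(\log^3 d)}\log^2 n$.

**(B)** $(1-\varepsilon)$-approximate maximum matching has an LCA with $O(d^{6k^2+2}k^{O(k)}\log^2 n\log\log n)$ probes and seed length $O(d^{6k^2+1}k^{O(k)}\log^3 n\log\log n)$, where $k=\Theta(1/\varepsilon)$.

We prove the following.

**Theorem 1.** *MIS has an LCA with $L\log n$ probes, time $L\log^3 n$ and space $L\log^2 n$, where $L=d^{O(1)}$.*

**Theorem 2.** *For every $\varepsilon\in(0,1)$, $(1-\varepsilon)$-approximate maximum matching has an LCA with $d^{O(1/\varepsilon^2)}+d^{O(1/\varepsilon)}\log n$ probes and seed length $d^{O(1/\varepsilon)}\log^2 n$. Its time and space are $d^{O(1/\varepsilon^2)}\,\mathrm{polylog}\,n$.*

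Sections 2 and 3 prove Theorem 1 with $L=2^{O(\log^2 d)}$, so those two sections alone prove (A). Section 4 reduces $L$ to a polynomial. Section 5 proves Theorem 2, which gives (B) on taking $k$ to be a large enough multiple of $1/\varepsilon$. We do not optimize the constants in the exponents, and they are large.

### Previous proofs

The proof of (A) in [LRY17] uses the algorithm of Chung, Pettie and Su [CPS14], which repeats a sequence of degree-halving stages.

Ghaffari [Gha16] improved the dependence on $d$ to $2^{O(\log^2 d)}$. His analysis classifies vertices by their neighborhood weight, counts two types of "golden rounds", and bounds the success probability in each type. Passing from one vertex to a set of distant vertices requires a further argument, supplied by Ghaffari, Halldórsson, Maus and Nolin [GHMN26].

Ghaffari and Uitto [GU19] reached $d^{O(\log\log d)}$, and Ghaffari [Gha22] reached $d^{O(1)}$. The latter algorithm maintains a set of relevant neighbors for every future round, refines these sets on a schedule, and puts vertices to sleep for intervals of varying length.

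The proof of (B) rests on the average-case analysis of random greedy MIS by Yoshida, Yamamoto and Ito [YYI09], recently simplified by Dalirrooyfard, Makarychev and Mitrović [DMM26]. It also uses the phase structure of Hopcroft and Karp [HK73], pseudorandom orderings, and a sampling stage that searches for a good ordering. Cohen and Roghani [CR26] obtain $d^{O(1/\varepsilon)}$ probes for bipartite graphs, with constant success probability. For general graphs, $O(1/\varepsilon^2)$ remains the best known exponent.

### What is new

The contribution is the proof; a polynomial bound for MIS was first obtained in [Gha22]. There are three simplifications.

1. **Vertices act one at a time.** There are then no collision probabilities to estimate. A single supermartingale, checked in two lines, bounds the probability that a whole set of vertices stays undecided (Lemma 3). It replaces the degree stages, the golden rounds, and the separate treatment of distant vertices.
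2. **The lemma also handles timeouts.** This replaces the neighbor sets and sleep schedules of [Gha22] with two geometric series.
3. **The lemma gives concentration for matching.** No analysis of random greedy, pseudorandom ordering, or seed testing is needed.

Several ingredients are borrowed. Doubling and halving comes from Scott, Jeavons and Xu [SJX13] and [Gha16]. The early-exit test in Section 4 is from [Gha22], and cutting off expensive recursions appears in [LRY17, DMM24]. Local simulation [PR07], shattering [Bec91, RTVX11], limited independence [ARVX12], and conflict graphs of augmenting paths [LPP08, NO08] are standard. We prove what we need of each.

Throughout, $N[v]$ is the closed neighborhood of $v$, and $h=\lceil(c+1)\log_2 n\rceil$. A vertex set is *scattered* if its members have pairwise disjoint closed neighborhoods, that is, pairwise distances at least 3. A ball of radius 2 has at most $d^2+1$ vertices.

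## 2. The process and the lemma

Let $a=\lceil\log_2(d+1)\rceil$ and $T=161a$. The process has $T$ rounds, each of which visits the vertices in increasing order. The visit to $v$ in round $t$ is the *slot* $(t,v)$. Each slot has an independent random number $\rho_t(v)$, uniform on the multiples of $2^{-a-T}$ in $(0,1]$.

Initially $I=\emptyset$, and every vertex has weight $p_1(v)=2^{-a}$. At slot $(t,v)$:

1. A *rule* declares $v$ *free* or *blocked*. It may use the graph and the random numbers of earlier slots. It must block $v$ if $N[v]$ already meets $I$.
2. The vertex $v$ is *marked* if $\rho_t(v)\le p_t(v)$. If it is free and marked, it joins $I$.
3. Its new weight $p_{t+1}(v)$ is $2p_t(v)$ if it is free, and $p_t(v)/2$ if it is blocked.

Under any rule, $I$ is independent. Weights are powers of two, and a free vertex of weight 1 joins $I$. Hence a vertex outside $I$ has weight at most 1, and it is marked with probability exactly its weight.

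Call $v$ *uncovered* if $N[v]\cap I=\emptyset$ at the end of the process.

The lemma assigns a score to each slot. On a first reading, think of the score as the indicator that the vertex is marked.

**Lemma 3.** *Suppose each slot $(t,u)$ has a score $z_t(u)\in[0,1]$, determined by the random numbers up to and including that slot, such that*

*(i) $\mathbb E[z_t(u)\mid\text{earlier slots}]\le 2p_t(u)$, and*

*(ii) every uncovered vertex $v$ is blocked in at most $2\sum_{t}\sum_{u\in N[v]}z_t(u)$ rounds.*

*Then, for every scattered set $S$,*
$$\Pr[\text{all vertices of }S\text{ are uncovered}]\le d^{-7|S|}.$$

*Proof.* Let $U=\bigcup_{v\in S}N[v]$. At any moment, let $P$ be the total current weight of $U$, and let $Z$ be the total score of the slots of $U$ so far. Put
$$X=\mathbf 1[U\cap I=\emptyset]\cdot e^{2P/3}\cdot(7/6)^{Z}.$$

We claim that $X$ is a supermartingale. It can change only when it is positive and a vertex of $U$ is visited. Let $p$ be that vertex's weight and $z$ its score. The past determines $p$ and whether the vertex is free. By convexity $(7/6)^z\le 1+z/6$, and by (i) the conditional mean of $z/6$ is at most $p/3$. So the expected factor by which $X$ changes is at most
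$$
\begin{aligned}
e^{-p/3}\,(1+p/3)&\le 1 &&\text{if the vertex is blocked,}\\
e^{2p/3}\,(1-p+p/3)&\le 1 &&\text{if it is free.}
\end{aligned}
$$
The term $-p$ appears because a free vertex joins $I$, making $X$ zero, with probability $p$. This proves the claim. Initially $P\le|S|$, so the final value satisfies $\mathbb E X\le e^{2|S|/3}\le 2^{|S|}$.

Now suppose all of $S$ is uncovered. A vertex $v\in S$ that is blocked $b$ times has final weight $2^{-a+T-2b}\le1$, so $b\ge 80a$. By (ii), the total score of $N[v]$ is at least $40a$. These neighborhoods are disjoint and $(7/6)^5>2$, so the final value satisfies $X\ge 2^{8a|S|}$. By Markov's inequality, this has probability at most $2^{(1-8a)|S|}\le d^{-7|S|}$. ∎

## 3. Maximal independent set

### A rule

> **Rule 1.** Block $v$ in round $t$ exactly when a vertex of $N[v]$ joined $I$ in an earlier round, or a neighbor $u<v$ is marked in round $t$.

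This is a valid rule, since a neighbor that joined earlier in the current round is marked and smaller than $v$.

Let $z_t(u)$ be the indicator that $u$ is marked in round $t$. Condition (i) is immediate. An uncovered vertex is blocked only in rounds in which a neighbor is marked, which gives (ii). So Lemma 3 applies.

A *test* of $v$ decides whether $v$ is in the final set $I$, adjacent to it, or uncovered. Let $Q$ bound the number of steps in a test, where a step is a probe, a word operation, or a lookup of one random number.

Under Rule 1, the weight and membership of $v$ after round $t$ are determined by the round-$t$ random numbers of $N[v]$ and by the weights and memberships of $N[v]$ after round $t-1$. Plain recursion therefore gives $Q=d^{O(T)}=2^{O(\log^2 d)}$.

The rest of this section uses only the conclusion of Lemma 3 and the bound $Q$.

### A short seed

We need Lemma 3 only for $|S|=h$. The event in the lemma is then decided by a decision tree that reads at most $hQ$ random numbers. If the numbers are only $hQ$-wise independent, each leaf of this tree keeps its probability, so the conclusion still holds.

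To generate such numbers, name the slots by distinct elements of $\mathbb F_{2^w}$, where $a+T\le w=O(\log n)$. Evaluate a uniformly random polynomial of degree less than $hQ$ at the slot's name, and keep $a+T$ bits. By interpolation, the values at any $hQ$ or fewer slots are independent and uniform. The seed has $hQw$ bits, and a lookup takes time $O(hQw)$. (For an explicit field, take $\mathbb F_2[x]/(x^{2m}+x^m+1)$ with $m$ a power of 3.)

### Uncovered components are small

We claim that, with probability at least $1-n^{-c}$, every component of the subgraph induced by the uncovered vertices has at most $h(d^2+1)$ vertices.

Suppose a component $C$ is larger. Start a set $S$ with one vertex of $C$. While $|S|<h$, some vertex of $C$ is at distance more than 2 from $S$ in $G$. Since $C$ is connected, some vertex of $C$ is at distance exactly 3 from $S$; add it to $S$.

This produces a scattered set of $h$ uncovered vertices, linked into a tree by paths of length 3. Walking around the tree gives a walk of length $6(h-1)$ in $G$ whose vertices at positions $0,3,6,\dots$ form $S$. There are at most $nd^{6h}$ such walks, and hence at most that many candidates for $S$. By Lemma 3, the probability that some candidate is entirely uncovered is at most
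$$nd^{6h}\cdot d^{-7h}\le n2^{-h}\le n^{-c}.$$

### The LCA

On query $v$, test $v$. Answer yes if $v\in I$, and no if $v$ has a neighbor in $I$. Otherwise explore the uncovered component of $v$, reporting failure if it has more than $h(d^2+1)$ vertices. Answer according to the greedy MIS of that component, taken in increasing vertex order.

If no query fails, the answers describe $I$ together with an MIS of the uncovered vertices. This is an MIS of $G$.

A query makes $O(hd^3)$ tests. It therefore uses $O(d^3Q\log n)$ probes, time $O(d^3Q^2\log^3 n)$ and space $O(d^3Q\log^2 n)$. These are the bounds of Theorem 1 with
$$L=O(d^3Q^2).\tag{1}$$
Rule 1 gives $L=2^{O(\log^2 d)}$, and **this proves (A).** ∎

## 4. Polynomial cost by timeouts

We now give a rule with $Q=d^{O(1)}$. It uses two mutually recursive procedures.

> $\mathrm{Free}(v,t)$: Go in order through the slots $(s,u)$ earlier than $(t,v)$ with $u\in N[v]$. If $\mathrm{Joins}(u,s)$ returns true for one of them, return false. Otherwise return true.
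>
> *Timeout:* abort this call and return false as soon as it has used $16^t$ invocations of Free, counting itself and all nested invocations.

> $\mathrm{Joins}(u,s)$: For $r=1,\dots,s$:
> - if $\rho_s(u)>2^{s-r}p_r(u)$, return false;
> - otherwise call $\mathrm{Free}(u,r)$, and use the answer to compute $p_{r+1}(u)$.
>
> After the loop, return the answer of the last call, $\mathrm{Free}(u,s)$.

> **Rule 2.** The vertex $v$ is free in round $t$ exactly when $\mathrm{Free}(v,t)$ returns true.

Each invocation of Free has its own counter. A nested call thus runs exactly as it would on its own, unless an enclosing call times out, in which case its answer is not used.

**Validity.** $\mathrm{Free}(v,t)$ reads random numbers, and invokes Free, only at slots earlier than $(t,v)$. By induction on slots, it is well defined and depends only on the past.

Weights at most double in each round, so $p_s(u)\le 2^{s-r}p_r(u)$. An early exit from $\mathrm{Joins}(u,s)$ therefore means that $u$ is unmarked in round $s$. For $r=s$, the comparison is the marking test itself. So $\mathrm{Joins}(u,s)$ returns true exactly when $u$ joins $I$ in round $s$. Consequently Rule 2 blocks $v$ whenever $N[v]$ already meets $I$.

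**Cost.** To test $v$, run $\mathrm{Joins}(u,s)$ for all $u\in N[v]$ and $s\le T$. This uses at most $(d+1)T^2 16^T=d^{O(1)}$ invocations of Free. Each takes $d^{O(1)}$ steps outside its nested invocations. Hence $Q=d^{O(1)}$, for every value of the random numbers.

**The hypotheses of Lemma 3.** Score a slot by how close it comes to being marked:
$$z_s(u)=\min\{1,\;p_s(u)/\rho_s(u)\}^2 .$$
Write $p=p_s(u)$. The score is a nonincreasing function of $\rho_s(u)$, so its conditional mean is at most $\int_0^\infty\min\{1,p/x\}^2\,dx=2p$. This is (i).

For (ii), note that $\mathrm{Joins}(u,s)$ calls $\mathrm{Free}(u,r)$ only if $r\le s$ and
$$\rho_s(u)\le 2^{s-r}p_r(u)\le 4^{s-r}p_s(u).$$
The second inequality holds because weights at most halve in each round. These conditions imply $16^r\le 16^s z_s(u)$. Summing the budgets $16^r$ over such $r$ shows that $\mathrm{Joins}(u,s)$ uses at most $\frac{16}{15}\,16^s z_s(u)$ invocations of Free.

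Let $v$ be uncovered, and put $Z_s=\sum_{u\in N[v]}z_s(u)$. No vertex of $N[v]$ ever joins $I$, so $v$ is blocked only by timeouts. A timeout in round $t$ requires $16^t-1\ge\frac{15}{16}16^t$ nested invocations, so it implies
$$1\le\Big(\frac{16}{15}\Big)^2\sum_{s\le t}16^{s-t}Z_s .$$
Sum this over the rounds $t$ in which $v$ is blocked. Since $\sum_{t\ge s}16^{s-t}\le 16/15$, the number of these rounds is at most $(16/15)^3\sum_sZ_s\le2\sum_sZ_s$. This is (ii).

Lemma 3 therefore applies to Rule 2, and (1) gives $L=d^{O(1)}$. **This proves Theorem 1.** ∎

## 5. Approximate maximum matching

We use one elementary fact about matchings (cf. [HK73]).

**Fact 4.** *Let $M$ be a matching of size $(1-x)\mu$, where $\mu$ is the maximum matching size. For each integer $j\ge1$, there are at least $(x-1/j)\mu$ vertex-disjoint $M$-augmenting paths with at most $2j$ vertices each.*

*Proof.* The symmetric difference of $M$ and a maximum matching $M^*$ consists of disjoint alternating paths and cycles. At least $|M^*|-|M|=x\mu$ of these are augmenting paths. An augmenting path with more than $2j$ vertices uses more than $j$ edges of $M^*$, so at most $\mu/j$ of them are that long. ∎

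Set
$$k=\lceil2/\varepsilon\rceil\ge 3,\qquad D=8k^3d^{2k}=d^{O(k)},\qquad K=8dkh(D^2+1).$$
A vertex lies on at most $4k^2d^{2k}$ paths with at most $2k$ vertices: choose the length, the position of the vertex, and the steps. So each such path meets at most $D$ others.

### The matching

Call a component of $G$ *small* if it has at most $K$ edges. In a small component, start from the empty matching. Repeatedly augment along the lexicographically first augmenting path with at most $2k$ vertices, until none remains. By Fact 4, the result has at least $1-1/k$ times the maximum size for that component.

Let $G'$ be the union of the other components, and assume it is nonempty. Let $\mu$ be its maximum matching size. The endpoints of a maximum matching touch every edge, so
$$\mu\ge K/(2d)=4kh(D^2+1).$$

Start with $M=\emptyset$ in $G'$. For $j=3,\dots,k$, perform the following phase 12 times.

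> Let $H$ be the graph whose vertices are the $M$-augmenting paths with at most $2j$ vertices, two paths being adjacent if they intersect. Run the process on $H$ with Rule 2, degree bound $D$ and a fresh seed. Augment $M$ along all paths in the resulting set $I$.

A path is named by its vertex sequence, read from its smaller endpoint, and paths are ordered lexicographically. The seed is built as in Section 3, now with $Q=D^{O(1)}$ and $w=O(k\log n)$. Since $I$ is independent, its paths are disjoint, so $M$ is always a matching.

### Approximation

Write $|M|=(1-x)\mu$.

**Claim 5.** *Fix the seeds of all earlier phases. If a phase with parameter $j$ starts with $x>2/j$, then it decreases $x$ by at least $1/(4j^2)$, except with probability at most $(4D^{-7})^h$.*

*Proof.* By Fact 4, we can fix a family $F\subseteq V(H)$ of disjoint paths with
$$|F|\ge\mu/j\ge4h(D^2+1).$$
Let $Y$ count the ordered $h$-tuples of distinct uncovered members of $F$ that form a scattered set in $H$. Lemma 3 gives $\mathbb E Y\le|F|^hD^{-7h}$.

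Suppose at least half of $F$ is uncovered. Choose the entries of a tuple one by one. Each choice excludes at most $D^2+1$ candidates, so at least $|F|/4$ always remain, and $Y\ge(|F|/4)^h$. By Markov's inequality, this case has probability at most $(4D^{-7})^h$.

Otherwise, at least $\mu/(2j)$ members of $F$ share a vertex with a path in $I$. Each path in $I$ meets at most $2j$ members of $F$. Hence $|I|\ge\mu/(4j^2)$, and the phase increases $|M|$ by $|I|$. ∎

There are fewer than $12k$ phases. The probability that any of them fails is at most $12k(4D^{-7})^h\le2^{-h}\le n^{-c}$.

Suppose none fails. Initially $x=1=2/2$, and $x$ never increases. Since
$$\frac{2}{j-1}-\frac{12}{4j^2}\le\frac2j\qquad(j\ge3),$$
induction gives $x\le2/j$ after the 12 phases with parameter $j$. At the end, $x\le2/k\le\varepsilon$. Together with the small components, this is a $(1-\varepsilon)$-approximate maximum matching of $G$.

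### Answering a query

Given an edge $e$, explore its component until it is exhausted or more than $K$ edges have been seen. This takes $O(dK)=d^{O(k)}\log n$ probes. If the component is small, compute its matching directly.

Otherwise, let $M_i$ be the matching after phase $i$. Then $e\in M_i$ if and only if exactly one of the following holds:

- $e\in M_{i-1}$;
- $e$ lies on a path selected in phase $i$.

Whether a path is $M_{i-1}$-augmenting is determined by the at most $2kd$ edges at its vertices. So we can list the paths of $H$ through $e$, or the neighbors of a path in $H$, with $d^{O(k)}$ probes and queries to $M_{i-1}$. By Section 4, deciding whether a path is selected needs $D^{O(1)}$ neighbor lists.

Thus one query to $M_i$ costs $d^{O(k)}$ probes and queries to $M_{i-1}$. The recursion has depth less than $12k$, so it makes $d^{O(k^2)}$ probes in total.

The seeds have total length at most $12k\cdot hQw=d^{O(k)}\log^2 n$. Evaluating the polynomials and solving a small component take time and space $d^{O(k^2)}\,\mathrm{polylog}\,n$. **This proves Theorem 2, and hence (B).** ∎
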